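# Gradient Descent Escapes Saddle Points in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly initialized gradient descent with a fixed stepsize at most $1/L$ can need exponentially many updates to get past saddle points. The standard remedy is to add noise to the iterates. We show that choosing positive scalar stepsizes is enough. On every lower-bounded function on $\mathbb R^d$ with Lipschitz gradient and Hessian, our rule reaches points with $\|\nabla f\|\le\varepsilon$ and $\nabla^2f\succeq-\gamma I$, with high probability, in $\mathcal O(\varepsilon^{-7/4})+\widetilde{\mathcal O}(d^7\gamma^{-7/2})$ gradient evaluations. It uses neither momentum nor additive noise. The proof follows the volume of a set of initial points. An epoch of $m$ Chebyshev steps loses only a polynomial factor of volume per dimension, while curvature $-\gamma$ gains a factor $e^{\Omega(m\sqrt{\gamma/L})}$. We also prove that polynomial dependence on $d$ is unavoidable for positive stepsize rules whose moves have bounded length.

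## 1 Introduction

Let $f:\mathbb R^d\to\mathbb R$ be bounded below, with $L$-Lipschitz gradient and $\rho$-Lipschitz Hessian. He and Jiang (2026) proved that gradient descent with suitable stepsizes finds a point with $\|\nabla f(x)\|\le\varepsilon$ in $\mathcal O(\varepsilon^{-7/4})$ evaluations. Liu et al. (2026) obtained this rate up to a logarithmic factor, and it is the best dimension-free rate (Zhou, 2026). The point returned may, however, be a saddle.

From a random start, gradient descent avoids strict saddles in the limit (Lee et al., 2016), also with several variable stepsize rules (Muşat and Boumal, 2025, 2026). These results give no time bound. Du et al. (2017) showed that a fixed stepsize at most $1/L$ can require $e^{\Omega(d)}$ updates, and concluded that perturbations are necessary. The general polynomial bounds for gradient descent known to us all add random vectors to the iterates (Ge et al., 2015; Jin et al., 2017). With momentum as well, the cost falls to $\widetilde{\mathcal O}(\varepsilon^{-7/4})$ (Jin et al., 2018; Zhang and Li, 2021). We show that stepsizes can take the place of both the momentum and the perturbations.

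Short steps fail because they destroy the randomness of the initial point. While the iterates wait near one saddle, its stable directions contract exponentially, and one of them may be the only exit from the next saddle. Chebyshev steps behave differently. Away from its roots, their polynomial is only polynomially small at positive curvatures, and it is exponentially large at negative ones. A long enough epoch near a strict saddle therefore expands $d$-dimensional volume. The iterates stay in a ball of polynomial radius, so few initial points can have many such epochs.

Two obstacles arise for a general objective. First, the steps must decrease $f$ under a changing Hessian without extra damping, since damping costs volume. We prove that the raw table of He and Jiang is stable without their recursive insertions. Second, long steps are not injective, and overlaps could absorb the expansion. We show that a step can fold space only along eigendirections whose curvature is close to its inverse stepsize. Each eigendirection meets this condition at most once per epoch, so overlaps also cost only a polynomial factor per dimension.

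## 2 Preliminaries

We use Euclidean and operator norms. The symbols $\mathcal O$, $\lesssim$ and $C$ involve only absolute constants, and $\widetilde{\mathcal O}$ also hides logarithms.

**Definition 2.1.** A point $x$ is *$(\varepsilon,\gamma)$-stationary* if $\|\nabla f(x)\|\le\varepsilon$ and $\nabla^2f(x)\succeq-\gamma I$.

**Assumption 2.2.** The function $f$ is $C^2$ and bounded below, $\nabla f$ is $L$-Lipschitz, and $\nabla^2f$ is $\rho$-Lipschitz, with $L,\rho>0$.

**Assumption 2.3.** The initial point $x^0$ is uniform on a bounded convex set $\mathcal X$ that contains a ball of radius $r>0$. A bound $\Delta\ge\sup_{\mathcal X}f-\inf f$ is given.

Thus $\mathcal X$ may be the cube used by Du et al., or a tiny ball around any prescribed point.

Replacing $f$ by $(\rho^2/L^3)f(Lx/\rho)$ makes both Lipschitz constants equal to one and turns stepsize $h/L$ into $h$. It changes the parameters by
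$$
(\varepsilon,\gamma,\Delta,r)\longmapsto(\rho\varepsilon/L^2,\ \gamma/L,\ \rho^2\Delta/L^3,\ \rho r/L).\tag{1}
$$
We take $L=\rho=1$ except where these letters appear.

The exponential delay is already visible in two directions of curvatures $1/2$ and $-\gamma$. After $T$ unit steps, they have been multiplied by $2^{-T}$ and $(1+\gamma)^T$. If the first direction has curvature $-\gamma$ at the next saddle, restoring it takes order $T/\gamma$ steps. The waiting times then grow geometrically.

To avoid this, we account for all directions at once. Measure negative curvature by
$$
\nu(x)=\sum_{j=1}^d\sqrt{\max\{0,-\lambda_j(\nabla^2f(x))\}}.
$$
Suppose a run has $\mathcal O(K)$ epochs, of which $K$ have length $m$ and start at points $y_k$ with small gradient. Our aim is the volume balance
$$
\underbrace{m\textstyle\sum_{k\le K}\nu(y_k)}_{\text{expansion}}\ \le\ \underbrace{\widetilde{\mathcal O}(Kd)}_{\text{contraction and overlap}}.\tag{2}
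$$
Once $m$ exceeds $d/\sqrt\gamma$ by a logarithmic factor, (2) forces $\nabla^2f(y_k)\succeq-\gamma I$ for most $k$.

## 3 Quadratic Expansion

On a quadratic, steps $a_0,\dots,a_{t-1}$ multiply a direction of curvature $z$ by $p_t(z)=\prod_{i<t}(1-a_iz)$. Descent needs upper bounds on these products. For (2) we need lower bounds as well.

**Recursive construction.** For $a\ge1$, let $b\le c$ solve $b+c=bc=4a$. Then $1<b\le2\le c$. For powers of two $q$, define the *block* of length $q$ and *parameter* $a$ by
$$
B(1,a)=(a),\qquad B(2q,a)=\bigl(B(q,b),B(q,c)\bigr).
$$
We call $B(q,b)$ the *left half* of $B(2q,a)$. For a power of two $n$, the table is
$$
A_n=(a_0,\dots,a_{n-1})=\bigl(B(1,1),B(1,2),B(2,2),\dots,B(n/2,2)\bigr).\tag{3}
$$
In particular, $A_1=(1)$ and $A_4=(1,2,4-2\sqrt2,4+2\sqrt2)$.

This is the raw table of He and Jiang (2026). Orderings of this kind go back to Lebedev and Finogenov (1971); see also Agarwal et al. (2021). The product formula, the sum and the basic upper bounds below appear in He and Jiang's analysis. Appendix A proves everything we use.

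**Lemma 3.1.** The table $A_n$ satisfies
$$
p_n(\sin^2\varphi)=\frac{\cos\varphi\,\sin(2n\varphi)}{2n\sin\varphi}.\tag{4}
$$
It also has the following properties.

1. $2n^2/3\le\sum_{i<n}a_i\le n^2$. The numbers $0,1/a_0,\dots,1/a_{n-1}$ lie in $[0,1]$ and are at least $n^{-2}$ apart.
2. For $0\le z\le1$ and $t\le n$, we have $n^{-2}|p_n(z)|\le|p_t(z)|\le1$ and $p_n(z)^2\le1/\max\{1+n^2z,\,4n^2z\}$.
3. For $-1\le z\le0$ and $n\ge2$, we have $p_n(z)\ge\frac12e^{n\sqrt{|z|}/2}$.

The absence of exponential decay in (4) is a finite form of the equalization property of the arcsine law, which Altschuler and Parrilo (2024) use for convex acceleration. Here it preserves the randomness of $x^0$.

## 4 From Quadratic to Nonlinear Dynamics

Fix a sufficiently small absolute constant $\eta\le1/100$. For a power of two $m\ge2$, set
$$
R=\eta m^{-2},\qquad \tau=\eta m^{-4}.
$$
Each epoch picks its table so that long steps travel a distance of order $R$ at most. It stops early if the gradient grows too much. We shorten every step by a tiny random factor, which keeps its inverse from landing on a Hessian eigenvalue. Within an epoch, the iterates are $x_0,x_1,\dots$ and $g_i=\nabla f(x_i)$.

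> **Algorithm 1.** Gradient descent with Chebyshev epochs
>
> **Input:** $x^0$, a power of two $m\ge2$, and an integer $K\ge1$. Set $x_0=x^0$.
>
> 1. Set $G=\max\{\|g_0\|,\tau\}$. Let $n$ be the largest power of two with $n^2G\le R$, or $n=1$ if $G>R$.
> 2. For $i=0,\dots,n-1$:
>    - Draw a fresh $\theta_i$ uniformly from $[1-\tau,1)$.
>    - Set $h_i=\theta_ia_i$ and $x_{i+1}=x_i-h_ig_i$.
>    - If $\|g_{i+1}\|>2G$, declare the epoch *interrupted* and leave the loop.
> 3. An epoch that was not interrupted is *complete*. If it is complete and $G=\tau$, *record* $x_0$.
> 4. If $K$ points have been recorded, return them as $y_1,\dots,y_K$. Otherwise take the current iterate as $x_0$ and go to step 1.

The rule reads only gradient norms. Every epoch has $n\le m$, and a recording epoch makes exactly $m$ updates. The factors $\theta_i$ cannot move an iterate out of an invariant subspace, so the random start remains essential.

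**Descent and volume.** The first proposition bounds the cost of a run. The second bounds the volume lost in one epoch.

**Proposition 4.1.** There is an integer $J\lesssim K+\Delta m^6+\log m$ such that, for every $x^0\in\mathcal X$ and all values of the factors $\theta_i$, Algorithm 1 stops within $J$ epochs and its path has length at most $J$.

Let $0<\sigma\le\tau$. Call an update *regular* if all eigenvalues of $I-h_i\nabla^2f(x_i)$ have modulus at least $\sigma$.

**Proposition 4.2.** Fix $n$, a length $1\le t\le n$, and $\theta_0,\dots,\theta_{t-1}$. Let $\Phi$ be the composition of the maps $x\mapsto x-\theta_ia_i\nabla f(x)$ for $i<t$. Let $U$ be the set of starting points whose epoch uses $A_n$ and makes exactly $t$ updates, all regular. Then:

1. Every point has at most $\sigma^{-d}$ preimages in $U$ under $\Phi$.
2. On $U$ we have $|\det D\Phi|\ge\sigma^{Cd}$. If $t=n=m$, then $|\det D\Phi(x)|\ge\sigma^{Cd}e^{m\nu(x)/2}$ for $x\in U$.

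Appendices B and C prove these propositions. The area formula then gives (2). This comparison of expansion with overlap is a finite-time analogue of the inequality between the mean logarithmic Jacobian and folding entropy (Ruelle, 1996).

**Theorem 4.3.** Let $K=\lceil\Delta m^6+\log(m+1/r)\rceil$ and $0<\delta\le1/2$. Algorithm 1 always uses $\mathcal O(mK)$ gradient evaluations, and $\|\nabla f(y_k)\|\le m^{-4}$ for all $k$. With probability at least $1-\delta$,
$$
\frac1K\sum_{k=1}^K\nu(y_k)\ \lesssim\ \frac dm\log\frac{dmK}{\delta}.\tag{5}
$$

**Gradient complexity.** We state the main guarantee in the original units.

**Theorem 4.4.** Suppose Assumptions 2.2 and 2.3 hold. Let $0<\varepsilon\le L^2/\rho$, $0<\gamma\le L$ and $0<\delta\le1/2$. Put
$$
\Lambda=\log\Bigl[\frac{dL}{\gamma\delta}\Bigl(2+\frac{\rho^2\Delta}{L^3}+\log\bigl(1+\tfrac{L}{\rho r}\bigr)\Bigr)\Bigr].
$$
Let $m$ be the least power of two that is at least $(L^2/(\rho\varepsilon))^{1/4}+C_1d\Lambda\sqrt{L/\gamma}$, where $C_1$ is a large absolute constant. After the rescaling (1), choose $K$ as in Theorem 4.3. Then Algorithm 1 uses
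$$
\mathcal O\Bigl(\frac{\Delta L^{1/2}\rho^{1/4}}{\varepsilon^{7/4}}+(d\Lambda)^7\,\frac{\Delta L^{1/2}\rho^2}{\gamma^{7/2}}+m\log\bigl(m+\tfrac{L}{\rho r}\bigr)\Bigr)\tag{6}
$$
gradient evaluations. With probability at least $1-\delta$, both of the following hold.

1. At least nine tenths of the points $y_1,\dots,y_K$ are $(\varepsilon,\gamma)$-stationary.
2. If $\nabla^2f\succeq\gamma I$ at every $(\varepsilon,\gamma)$-stationary point, then $y_K$ lies within $2\varepsilon/\gamma$ of a local minimizer.

The hypothesis in part 2 is a form of the strict saddle property of Ge et al. (2015).

The first term of (6) is He and Jiang's rate, with no logarithm and no dependence on $d$. For the customary tolerance $\gamma=\sqrt{\rho\varepsilon}$, the total is $\widetilde{\mathcal O}(d^7\varepsilon^{-7/4})$. The functions of Du et al. have parameters polynomial in $d$. On them, changing only the stepsizes reduces the time from exponential to polynomial.

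**Dependence on the dimension.** Additive noise keeps one advantage.

**Proposition 4.5.** There is an absolute $c_0>0$ with the following property. For every $d\ge200$, there are a function on $\mathbb R^d$ with $L=\rho=1$, $\|\nabla f\|\le1$ and $\sup f-\inf f\lesssim\log d$, and a ball of radius $c_0$, such that the following holds. Every sequence $x^{k+1}=x^k-h_k\nabla f(x^k)$ that starts in this ball, with $h_k\ge0$ and $\|x^{k+1}-x^k\|\le1$, has $\lambda_{\min}(\nabla^2f(x^k))\le-c_0$ for all $k\le d-102$.

The proof is in Appendix E. The stepsizes may depend on $f$ in any way, and Algorithm 1 belongs to this class. On the same functions, perturbed gradient descent finds a $(c_0/2,c_0/2)$-stationary point in a number of updates polylogarithmic in $d$ (Jin et al., 2017).

## 5 Conclusion

A random initial point carries enough randomness to escape every saddle along the way, provided the stepsizes do not contract it away. Chebyshev epochs preserve it and accelerate descent at the same time. We have not closed the gap between $d$ and $d^7$, and we do not know whether unbounded moves or negative stepsizes can circumvent Proposition 4.5. Without the strict saddle property, the method guarantees that most recorded points are good but does not certify a particular one.

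## Appendix A. Estimates for the Stepsize Table

Define polynomials by $w_1(z)=z$, $w_{2q}=4w_q(1-w_q)$ and $\psi_q=w_q/z$. Then $w_q(\sin^2\varphi)=\sin^2(q\varphi)$, so $w_q$ maps $[0,1]$ into itself.

**Lemma A.1.**

1. The block $B(q,a)$ has product $\prod_i(1-a_iz)=1-aw_q(z)$, sum $aq^2$, and last entry at least $q^2/3$.
2. Every prefix of $A_n$ is a concatenation of blocks with parameters at most two.
3. For symmetric $X,Y$ with spectra in $[0,1]$,
$$
\|\psi_q(X)\|\le q^2,\quad\|w_q(X)-w_q(Y)\|\le q^2\|X-Y\|,\quad\|\psi_q(X)-\psi_q(Y)\|\le q^4\|X-Y\|.
$$

*Proof.* The identities $(1-bw_q)(1-cw_q)=1-aw_{2q}$ and $b+c=4a$ give the product and the sum. Since $c-\frac23\ge4(a-\frac23)$, the last entry is at least $q^2(a-\frac23)\ge q^2/3$.

By induction, a proper prefix of a block is a concatenation of left halves. Left halves and the blocks listed in (3) have parameters at most two. This proves part 2.

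For part 3, write $w_{2q}=1-(1-2w_q)^2$. Squaring is 2-Lipschitz on matrices of norm at most one, so doubling $q$ multiplies the Lipschitz constant by at most four. Next, $\psi_1=1$ and $\psi_{2q}=4\psi_q(1-w_q)$. By induction, $\psi_{2q}$ has norm at most $4q^2$ and Lipschitz constant at most $4q^4+4q^4\le(2q)^4$. ∎

*Proof of Lemma 3.1.* Formula (4) holds for $n=1$. Passing from $n$ to $2n$ multiplies the product by $1-2w_n=\cos(2n\varphi)$, which proves it in general.

The sum of the table is $(2n^2+1)/3$. By (4), the numbers $1/a_i$ are $\sin^2(k\alpha)$ for $1\le k\le n$, where $\alpha=\pi/(2n)$. For $0\le k<n$,
$$
\sin^2((k+1)\alpha)-\sin^2(k\alpha)=\sin\alpha\,\sin((2k+1)\alpha)\ge\sin^2\alpha\ge n^{-2}.
$$
This proves part 1.

Let $0\le z\le1$. A block with parameter at most two has product of modulus at most one, so $|p_t|\le1$. We claim that every suffix of $B(q,a)$ has product of modulus at most $aq^2$. This is clear for $q=1$. A suffix of $B(2q,a)$ inside the right half is bounded by $cq^2$. A longer suffix is bounded by $bq^2(c-1)=cq^2$. Since $c\le4a$, the claim follows. By (3), every suffix of $A_n$ is then bounded by $n^2$, so $|p_n|\le n^2|p_t|$.

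Formula (4) gives $4n^2z\,p_n^2\le1$, which implies $(1+n^2z)p_n^2\le1$ when $n^2z\ge1$. When $n^2z\le1$, all factors lie in $[0,1]$ and $p_n^2\le e^{-4n^2z/3}\le1/(1+n^2z)$. This proves part 2.

For part 3, write $z=-\sinh^2\varphi$ with $\varphi\ge\sqrt{|z|}/2$. The last block contributes $\cosh(n\varphi)$, and every other factor is at least one. ∎

## Appendix B. Stability and Decrease Within an Epoch

In this appendix, implicit constants do not depend on $\eta$ until it is fixed at the end. We take $\eta$ small enough for each of the finitely many comparisons that we use.

Fix an epoch with $G\le R$ that makes $t$ updates. The definitions give
$$
R/4<n^2G\le R,\qquad n^2R\le\eta,\qquad n\tau\le R,\qquad R^2=\eta\tau\le G.\tag{B.1}
$$
Since $\|g_i\|\le2G$ for $i<t$, the path has length at most $2n^2G\le2R$. Every Hessian along it is therefore within $2R$ of $M=\nabla^2f(x_0)$.

Let $P$ be the spectral projector of $M$ for eigenvalues at least $2R$, and let $Q=I-P$. Write
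$$
u_i=Pg_i,\qquad v_i=Qg_i,\qquad G_j=\max\{G,\|g_j\|\}.
$$

### B.1 Tracking the positive directions

**Lemma B.1.** For $0\le j\le t$, we have $\|u_j-p_j(M)u_0\|\lesssim n^2RG_j\le\eta G_j$.

*Proof.* We freeze the Hessian separately at the start of each block. Put
$$
X_i=P\nabla^2f(x_i)P,\qquad E_i=P\nabla^2f(x_i)Q,\qquad s_i=E_iv_i.
$$
The spectrum of $X_i$ lies in $[0,1]$, and $\|E_i\|\le2R$. Define the affine maps
$$
F_i^q(u)=w_q(X_i)u+\psi_q(X_i)s_i.
$$
For a block $B(q,a)$ that runs from $x_i$ to $x_{i+q}$, where $i+q\le j$, define its error $\xi$ by
$$
u_{i+q}=u_i-aF_i^q(u_i)+aq^2\xi.\tag{B.2}
$$
For $q=1$, Taylor's formula and $|h_i-a_i|\le\tau a_i$ give
$$
\|\xi\|\le2a_iG^2+2\tau G.\tag{B.3}
$$

*Joining two halves.* Let $B(2q,a)$ start at $i$, and put $k=i+q$. Let $\xi',\xi''$ be the errors of its left and right halves, and let $W=w_q(X_i)$. We have $F_i^{2q}=4(I-W)F_i^q$ and
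$$
F_i^q(u_k)=(I-bW)F_i^q(u_i)+bq^2W\xi'.
$$
Substituting (B.2) for both halves and using $b+c=bc=4a$ gives
$$
4aq^2\xi=bq^2(I-cW)\xi'+cq^2\xi''+c\bigl(F_i^q(u_k)-F_k^q(u_k)\bigr).
$$
Here $b\|I-cW\|\le b(c-1)=c\le4a$. Lemma A.1 gives
$$
q^{-2}\|F_i^q(u_k)-F_k^q(u_k)\|\le\|X_i-X_k\|\bigl(\|u_k\|+q^2\|s_k\|\bigr)+\|s_i-s_k\|.
$$
The left half has sum at most $2q^2$, so $\|x_k-x_i\|\le4q^2G$. The same bound holds for $\|X_i-X_k\|$ and $\|E_i-E_k\|$. Also $q^2\|s_k\|\le4q^2RG\le G$. Hence
$$
\|\xi\|\le\|\xi'\|+\|\xi''\|+C\bigl(q^2G^2+R\|v_k-v_i\|\bigr).\tag{B.4}
$$

*The change in $v$.* By Lemma A.1, the first $j$ updates split into blocks with parameters at most two. Fix one of them, of length $\ell$, ending at $x_e$ with $e\le j$. Consider a left half at any depth inside it, of length $q$, running from $x_i$ to $x_k$. We claim that
$$
\|v_k-v_i\|\lesssim(q/\ell)^{3/2}G_j.\tag{B.5}
$$
Let $N=(2RI-M)Q\succeq0$. Integrating the Hessian along update $l$ gives
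$$
v_{l+1}=(I+h_lN)v_l+h_l\zeta_l,\qquad\|\zeta_l\|\le8RG.\tag{B.6}
$$
We solve this recurrence backward. With $D_{k,l}=\prod_{k\le l'<l}(I+h_{l'}N)^{-1}$,
$$
v_k=D_{k,e}v_e-\sum_{k\le l<e}h_lD_{k,l+1}\zeta_l.\tag{B.7}
$$
The same formula between $i$ and $k$ gives
$$
\|v_k-v_i\|\le\|(I-D_{i,k})v_k\|+16q^2RG.
$$
Put $T_l=h_k+\dots+h_l$. At an eigenvalue $\lambda$ of $N$, the matrix $I-D_{i,k}$ is at most $\min\{1,2q^2\lambda\}$, and $D_{k,l+1}$ is at most $1/(1+T_l\lambda)$. Therefore
$$
\|(I-D_{i,k})D_{k,l+1}\|\le\min\{1,2q^2/T_l\}\le(2q^2/T_l)^{3/4}.
$$
Since $k<e$, the sum $T_{e-1}$ includes the last step of the fixed block. Thus $\ell^2/6\le T_{e-1}\le2\ell^2$. Comparison with an integral gives $\sum_{k\le l<e}h_lT_l^{-3/4}\le4T_{e-1}^{1/4}$. Inserting (B.7), we obtain
$$
\|v_k-v_i\|\lesssim(q/\ell)^{3/2}\bigl(\|v_e\|+\ell^2RG\bigr).
$$
Since $\|v_e\|\le2G_j$ and $\ell^2R\le1$, this proves (B.5).

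*Summing the errors.* Iterate (B.4) through the fixed block. It contains $\ell/(2q)$ left halves of length $q$, and $q^2G^2\le(q/\ell)^2RG$. By (B.1), the single-step errors (B.3) sum to $\mathcal O(RG)$. The error of the block therefore satisfies
$$
\|\xi\|\lesssim RG+RG_j\sum_{q=1,2,4,\dots,\ell/2}(q/\ell)^{1/2}\lesssim RG_j.
$$
In (B.2) for this block, replacing $X_{e-\ell}$ by $X_0=MP$ and dropping $s_{e-\ell}$ costs $\mathcal O(\ell^2RG)$. Hence
$$
\|u_e-(I-aw_\ell(M))u_{e-\ell}\|\lesssim\ell^2RG_j.
$$
Since $a\le2$, the matrix $I-aw_\ell(M)$ has norm at most one on the range of $P$. The errors of successive blocks thus add. Their squared lengths sum to at most $n^2$, which proves the lemma. ∎

### B.2 Three kinds of epochs

Let $\Pi$ be the spectral projector of $M$ for eigenvalues less than $16/n^2$. Call an epoch *soft* if $G>R$ or $\|\Pi g_0\|\ge G/8$. A superscript $+$ refers to the next epoch.

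**Lemma B.2.** There is an absolute $c_1>0$ such that every epoch satisfies the following.

1. If it is interrupted, then $G\le R$, $G^+>2G$, the next epoch is soft, and $f$ rises by at most $C\eta RG^+$.
2. If it is complete and soft, then $G^+\le2G$ and $f$ falls by at least $c_1RG$.
3. If it is complete and not soft, then $G^+\le2G$ and $f$ rises by at most $C\eta R\tau$. Moreover, either $\|g_t\|\le G/2$ or the next epoch is soft.

*Proof.* If $G>R$, the epoch is one step with $1/2\le h_0<1$. It is complete and decreases $f$ by at least $\frac38G^2\ge\frac38RG$. Assume from now on that $G\le R$. The bounds on $G^+$ follow from the stopping test.

*Function values.* Put $\bar x_i=x_i-x_0$ and $\mu(s)=\langle g_0,s\rangle+\frac12\langle s,Ms\rangle$. Taylor's formula gives $\|\nabla\mu(\bar x_i)-g_i\|\le2R^2$ and
$$
f(x_t)-f(x_0)\le\mu(P\bar x_t)+\mu(Q\bar x_t)+\tfrac43R^3.
$$
For the second term,
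$$
\mu(Q\bar x_{i+1})-\mu(Q\bar x_i)\le-h_i\|v_i\|^2+2R^2h_i\|v_i\|+Rh_i^2\|v_i\|^2.
$$
By (B.6), $\|v_i\|\ge\|v_0\|-8R^2$, so $\|v_i\|^2\ge\|v_0\|^2-16R^2G$. Summing and using the bound on the path length yields
$$
\mu(Q\bar x_t)\le-\|v_0\|^2\sum_{i<t}h_i+24R^3.
$$
For the first term, compare $P\bar x_t$ with $\hat x=-\sum_{i<t}a_ip_i(M)u_0$. Lemma B.1 gives
$$
\|P\bar x_t-\hat x\|\lesssim n^2(n^2RG+\tau G)\lesssim n^2R^2.
$$
At both points, $\|P\nabla\mu\|\lesssim G_t$. Hence $\mu(P\bar x_t)\le\mu(\hat x)+Cn^2R^2G_t$. In an eigenbasis of $M$ on the range of $P$, with coordinates $u_0(z)$,
$$
\mu(\hat x)=-\sum_zu_0(z)^2\,\frac{1-p_t(z)^2}{2z}\le0.
$$
If $t=n$ and $z<16/n^2$, Lemma 3.1 bounds the fraction below by $n^2/34$. Also $\sum_{i<n}h_i\ge n^2/3$ and $R^3\le4n^2R^2G$. Altogether,
$$
f(x_t)-f(x_0)\le Cn^2R^2G_t-\mathbf 1_{\{t=n\}}\frac{n^2}{34}\|\Pi g_0\|^2.\tag{B.8}
$$
In an interrupted epoch, $G_t=G^+$ and $n^2R^2G_t\le\eta RG^+$. In a complete epoch, $n^2R^2G_t\le2R^3=2\eta R\tau\le2\eta RG$. In a soft epoch, $n^2\|\Pi g_0\|^2\ge RG/256$. These facts give the three bounds on $f$.

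*Softness of the next epoch.* If the epoch is interrupted, Lemma B.1 gives
$$
\|u_t\|\le G+C\eta\|g_t\|\le\tfrac35\|g_t\|.
$$
Suppose instead that it is complete and not soft, with $\|g_t\|>G/2$. Since $|p_n(z)|\le1/8$ for $16/n^2\le z\le1$,
$$
\|u_t\|\le G/8+G/8+C\eta G\le\tfrac35\|g_t\|.
$$
In both cases, $\|v_t\|\ge\frac45\|g_t\|$ and $G^+\le2\|g_t\|$.

We may assume $G^+\le R$, since otherwise the next epoch is soft by definition. The matrix $Y=(I-\Pi^+)Q$ satisfies
$$
(M^++I)Y-Y(M+I)=(I-\Pi^+)(M^+-M)Q.
$$
The first term has norm at least $(1+16/m^2)\|Y\|$, and the second has norm at most $(1+2R)\|Y\|$. Thus $\|Y\|\le2R/(16m^{-2}-2R)\le\eta$. It follows that
$$
\|\Pi^+g_t\|\ge\|v_t\|-\eta\|g_t\|\ge\|g_t\|/2\ge G^+/4.
$$
The next epoch is soft. ∎

### B.3 The number of epochs

*Proof of Proposition 4.1.* Call an epoch *productive* if it is complete and soft. Call it a *checkpoint* if it is productive or records a point. Cut the run into rounds after each checkpoint.

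A soft epoch that is not a checkpoint is interrupted, and an interrupted epoch is followed by a soft one. By Lemma B.2, each round therefore has three consecutive parts, of which the first two may be empty.

- A *falling part* consists of complete epochs that are not soft and have $\tau<G\le R$. Along it, $G$ at least halves from one epoch to the next.
- A *rising part* consists of interrupted epochs with $G\le R$. Each of them more than doubles $G$.
- The last part is the checkpoint.

In particular, every round is finite.

Let $\Gamma_k\tau$ be the value of $G$ at checkpoint $k$. Then $\Gamma_k\ge1$, with equality if the checkpoint is not productive. The rising part of round $k$ has at most $\log_2\Gamma_k$ epochs. By a geometric sum, it raises $f$ by at most $C\eta R\tau\Gamma_k$.

The falling part of round $k+1$ starts with $G\le2\Gamma_k\tau$, so it has at most $2+\log_2\Gamma_k$ epochs. The first falling part has at most $1+2\log_2m$ epochs. Each falling epoch raises $f$ by at most $C\eta R\tau$.

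Let $S=\sum_k\Gamma_k$ over any number of initial rounds. At most $K$ checkpoints are not productive. Summing the changes in $f$ gives
$$
c_1(S-K)\le\frac{\Delta}{R\tau}+C\eta(S+\log m).
$$
Fix $\eta$ so that also $C\eta\le c_1/2$. Since $R\tau=\eta^2m^{-6}$, we get $S\lesssim K+\Delta m^6+\log m$. The run therefore ends, after $\mathcal O(S+\log m)$ epochs.

An epoch with $G\le R$ travels at most $2R$. An epoch with $G>R$ is a checkpoint and travels at most $\Gamma_k\tau$. The path length is thus also $\mathcal O(S+\log m)$. ∎

## Appendix C. Volume Within an Epoch

*Proof of Proposition 4.2.* If $n=1$, then $h_0<1$, so $\Phi$ is injective, and regularity gives $|\det D\Phi|\ge\sigma^d$. Assume $n\ge2$. Then $G\le R$, so the epoch travels at most $2R$. Write $z_i=1/a_i$.

*Preimages.* Fix an image point $x^*$ and put $M^*=\nabla^2f(x^*)$. Every trajectory from $U$ to $x^*$ lies in the closed ball $\mathcal B$ of radius $2R$ about $x^*$. Let $V_i$ be spanned by the eigenvectors of $M^*$ whose eigenvalues are at distance less than $1/(2m^2)$ from $z_i$. By Lemma 3.1, these subspaces are mutually orthogonal. Their dimensions $d_i$ therefore satisfy $\sum_id_i\le d$.

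Suppose update $i$ is regular at two distinct points $x,x+s\in\mathcal B$ and gives them the same image. Then
$$
s=h_i\bigl(\nabla f(x+s)-\nabla f(x)\bigr).
$$
Expanding at $x$ gives
$$
\sigma\|s\|\le\|(I-h_i\nabla^2f(x))s\|\le h_i\|s\|^2/2,
$$
so $\|s\|\ge2\sigma/m^2$. Comparing with $M^*$ and using $|1/h_i-z_i|\le2\tau\le2R$ gives
$$
\|(M^*-z_iI)s\|\le4R\|s\|.
$$
The component of $s$ orthogonal to $V_i$ thus has norm at most $8m^2R\|s\|\le\|s\|/2$.

Consequently, the regular preimages in $\mathcal B$ of a given point have projections onto $V_i$ that are at least $\sigma/m^2$ apart. These projections lie in a ball of radius $2R$. Packing disjoint balls bounds their number by
$$
(1+4\eta/\sigma)^{d_i}\le\sigma^{-d_i}.
$$
This includes the case $d_i=0$, where there is at most one preimage. Tracing the updates backward from $x^*$ and multiplying proves part 1.

*Determinant.* We have $\det D\Phi=\prod_{i<t}\det(I-h_i\nabla^2f(x_i))$. Fix an index $j\le d$. Let $\lambda$ be the $j$th smallest eigenvalue of $\nabla^2f(x_0)$, and let $\lambda_i'$ be the $j$th smallest eigenvalue of $\theta_i\nabla^2f(x_i)$. Weyl's inequality gives $|\lambda_i'-\lambda|\le2R+\tau\le3R$. The modulus of the determinant is the product over $j$ of
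$$
\Omega=\prod_{i<t}|1-a_i\lambda_i'|.
$$
The Hessians need not commute for this factorization.

If $\lambda<0$, each factor is at least $(1+a_i|\lambda|)(1-3Ra_i)$. Hence
$$
\Omega\ge(1-3\eta)p_t(\lambda)\ge\tfrac12.
$$
When $t=n=m$, Lemma 3.1 improves this to $\Omega\ge\frac14e^{m\sqrt{|\lambda|}/2}$.

If $\lambda\ge0$, use the spacing in Lemma 3.1 to choose $z\in[0,1]$ within $1/(2n^2)$ of $\lambda$ and at distance at least $1/(2n^2)$ from $0,z_0,\dots,z_{n-1}$. Then $|\lambda_i'-z|\le n^{-2}$.

At most four indices have $|z_i-z|<2n^{-2}$. For these, $|1-a_iz|<2$, so regularity gives
$$
|1-a_i\lambda_i'|\ge(\sigma/2)|1-a_iz|.
$$
For every other index,
$$
\frac{|1-a_i\lambda_i'|}{|1-a_iz|}\ge1-\frac1{n^2|z_i-z|}\ge\exp\Bigl(-\frac2{n^2|z_i-z|}\Bigr).
$$
By the spacing, the sum of $1/(n^2|z_i-z|)$ over these indices is at most $2\sum_{k=2}^{n+1}1/k\le2\log(n+1)$. Therefore
$$
\Omega\ge(\sigma/2)^4(n+1)^{-4}|p_t(z)|.
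$$
Write $z=\sin^2\varphi$ with $0\le\varphi\le\pi/2$. Since $\sin^2$ is 1-Lipschitz, $\varphi$ is at distance at least $1/(2n^2)$ from every multiple of $\pi/(2n)$. Thus $|\sin(2n\varphi)|\gtrsim n^{-1}$ and $\cos\varphi\gtrsim n^{-2}$. Lemma 3.1 gives $|p_t(z)|\ge n^{-2}|p_n(z)|\gtrsim n^{-6}$.

Since $\sigma\le\eta n^{-4}$, we conclude that $\Omega\ge\sigma^C$. Multiplying over $j$ proves part 2. ∎

## Appendix D. Complexity of Second-Order Stationarity

*Proof of Theorem 4.3.* Proposition 4.1 gives $J\lesssim K$, so there are at most $1+mJ\lesssim mK$ evaluations. Each recorded point has gradient norm at most $\tau\le m^{-4}$. Set
$$
\sigma=\frac{\tau\delta}{8dmJ}.
$$

*Irregular updates are unlikely.* Condition on the history before an update, and let $\lambda$ be an eigenvalue of the current Hessian. The inequality $|1-\theta_ia_i\lambda|<\sigma$ forces $a_i\lambda\ge1/2$. It therefore confines $\theta_i$ to an interval of length at most $4\sigma$, an event of probability at most $4\sigma/\tau$. There are $d$ eigenvalues and at most $mJ$ updates. With probability at least $1-\delta/2$, all updates are regular.

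*Regular runs with much negative curvature are unlikely.* Draw the $mJ$ scalar factors in advance, indexed by the overall update number, and condition on them. The *itinerary* of a run is the list of the pairs $(n,t)$ of its epochs. There are at most $(m^2+1)^J\le\sigma^{-J}$ itineraries. Each one determines all the stepsizes, and hence a Lipschitz $C^1$ map $\Psi$ from the initial point to the final iterate.

Fix an itinerary and a number $\Theta$. Let $Z\subseteq\mathcal X$ be the Borel set of initial points that follow this itinerary, make only regular updates, and have $\sum_k\nu(y_k)>\Theta$. By Proposition 4.2, every point has at most $\sigma^{-dJ}$ preimages in $Z$, and
$$
|\det D\Psi|\ge\sigma^{CdJ}e^{m\Theta/2}\quad\text{on }Z.
$$
By Proposition 4.1, $\Psi(Z)$ lies within distance $J$ of $\mathcal X$. Since $\mathcal X$ is convex and contains a ball of radius $r$, this neighborhood lies in a copy of $\mathcal X$ dilated by $1+J/r$.

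The area formula for Lipschitz maps (Evans and Gariepy, 1992, Section 3.3) states that
$$
\int_Z|\det D\Psi|=\int_{\mathbb R^d}\#\bigl(Z\cap\Psi^{-1}(x)\bigr)\,dx.
$$
It gives
$$
\frac{\operatorname{vol}Z}{\operatorname{vol}\mathcal X}\le\sigma^{-(C+1)dJ}(1+J/r)^de^{-m\Theta/2}.
$$
Choose
$$
\Theta=\frac{2d}m\Bigl[(C+3)J\log\frac1\sigma+\log(1+J/r)\Bigr].
$$
The sum over all itineraries is then at most $\sigma\le\delta/2$. This holds for every value of the scalar factors, so it also holds after averaging over them.

Finally, $\log(1/\sigma)\lesssim\log(dmK/\delta)$ and $\log(1+J/r)\lesssim K$. Dividing $\Theta$ by $K$ proves (5). ∎

*Proof of Theorem 4.4.* Work with $L=\rho=1$. Since $m^4\ge1/\varepsilon$, every recorded gradient has norm at most $\varepsilon$. The evaluation count is $\mathcal O(\Delta m^7+m\log(m+1/r))$, which becomes (6) on undoing (1).

The definition of $K$ gives $\log(dmK/\delta)\le7\log m+\Lambda$. Write $m=\beta d\Lambda/\sqrt\gamma$ with $\beta\ge C_1$. Then $\log m\le\log\beta+2\Lambda$, and $\Lambda\ge1$. The bound (5) is therefore at most
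$$
C\sqrt\gamma\,(1+\log\beta)/\beta\le\sqrt\gamma/10
$$
for large $C_1$. A point with a Hessian eigenvalue below $-\gamma$ has $\nu>\sqrt\gamma$. At most one tenth of the recorded points can have this property, which proves part 1.

For part 2, take a recorded $(\varepsilon,\gamma)$-stationary point $y$. By hypothesis, $\nabla^2f(y)\succeq\gamma I$. Thus $f$ is $(\gamma/2)$-strongly convex on the closed ball $\mathcal B$ of radius $\gamma/2$ about $y$. We may assume $C_1\ge10$, so $\gamma\ge100/m^2$.

By strong convexity, every point of $\mathcal B$ with gradient norm at most $\tau$ lies within $4\tau/\gamma\le R$ of $y$. So does the minimizer $x^*$ of $f$ over $\mathcal B$. Hence $x^*$ is interior and is a local minimizer.

An epoch that starts at such a point has $G=\tau$ and $n=m$, and all eigenvalues of $M$ are at least $16/m^2$. In particular $P=I$. Lemma B.1 gives $\|g_j\|\le\tau+C\eta\max\{\tau,\|g_j\|\}$, so the epoch is complete. It also gives $\|g_m\|\le\tau/8+2C\eta\tau\le\tau$. The endpoint lies within $3R\le\gamma/2$ of $y$, so the argument repeats.

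Hence $y_K\in\mathcal B$, and strong convexity yields $\|y_K-x^*\|\le2\tau/\gamma\le2\varepsilon/\gamma$. ∎

## Appendix E. A Lower Bound in the Dimension

*Proof of Proposition 4.5.* As in Du et al. (2017), each exit direction is contracted before it becomes unstable. Here a slowly drifting coordinate also closes each exit before it can be used.

Write $x=(s,v)\in\mathbb R\times\mathbb R^{d-1}$. Let $\chi:\mathbb R\to[0,1]$ be a fixed smooth function that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let $\ell$ be a smooth function that equals $\log s$ on $[2,d]$, satisfies $|\ell|\lesssim\log d$, and has its first four derivatives bounded by absolute constants. It is obtained by integrating $1/s$ times a cutoff supported on $[1,d+1]$. Define
$$
\lambda_j(s)=\frac{\ell'(s)}2-\frac{\chi(s-j)}{36},\qquad
\tilde f(s,v)=-\ell(s)+\frac{\chi(\|v\|^2)}2\sum_{j=1}^{d-1}\lambda_j(s)v_j^2.
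$$
The diagonal matrix with entries $\lambda_j(s)$ and its first three derivatives have absolutely bounded operator norms. Because of the cutoff in $v$, the same holds for the first three derivatives of $\tilde f$. Dividing $\tilde f$ by an absolute constant gives a function $f$ with the stated parameters. This division only rescales the stepsizes, so we work with $\tilde f$.

Start within distance $c_0\le1$ of $(100,0)$. We show by induction on $k\le d-102$ that $s^k$ is nondecreasing and
$$
\|v^k\|\le c_0e^{34}e^{-s^k/6}.\tag{E.1}
$$
Both claims hold for $k=0$. The bound on the moves gives $s^k\le101+k\le d-1$.

For small $c_0$, (E.1) at index $i$ implies
$$
\|v^i\|^2<\tfrac12,\qquad\Bigl|\tfrac12\sum_j\lambda_j'(s^i)(v_j^i)^2\Bigr|\le\frac1{2s^i}.
$$
The increment $\omega_i=s^{i+1}-s^i$ then satisfies
$$
\frac{h_i}{2s^i}\le\omega_i\le\frac{3h_i}{2s^i},\qquad\omega_i\le1.
$$
Update $i$ multiplies $v_j$ by $1-h_i/(2s^i)+h_i\chi(s^i-j)/36$. This number is nonnegative and at most
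$$
\exp\bigl(-\omega_i/3+s^i\omega_i\chi(s^i-j)/18\bigr).
$$
The increments that start in $[j-1,j+1]$ sum to at most three. Multiplying over $i<k$ gives
$$
|v_j^k|\le|v_j^0|\exp\bigl(-(s^k-s^0)/3+s^k/6\bigr),
$$
which proves (E.1).

At each of these iterates, let $j$ be an integer nearest to $s^k\in[99,d-1]$. Then
$$
\partial_{v_j}^2\tilde f(x^k)=\lambda_j(s^k)\le\frac1{198}-\frac1{36}<-\frac1{50}.
$$
Decreasing $c_0$ to account for the scaling of $f$ completes the proof. ∎
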